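# Exact nucleation exponents for charged quantum de Sitter₃ black holes with rotation or acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the nucleation exponent of charged quantum black holes in three-dimensional de Sitter space (dS₃) in closed form, to all orders in semi-classical backreaction. For the full charged and rotating family, we prove that the generalized entropy deficit obeys $\Delta S\geq 2\pi R\mathcal Q/G_4$. Here $R$ is the dS₃ radius, $\mathcal Q$ is the charge in units of length, and $G_4$ is the Newton constant of the holographic bulk. Only the static lukewarm black holes saturate the bound, and their exponent is independent of the strength of backreaction. This fixes the nucleation probability at large central charge. We then construct charged quantum black holes without axial symmetry, which are accelerated by a string on the brane. Their lukewarm members describe the breaking of that string. Although the brane embedding involves elliptic integrals, the instanton action is elementary, and it lies strictly between zero and $2\pi R\mathcal Q/G_4$.

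## 1 Introduction

A point mass in three-dimensional de Sitter gravity produces only a conical defect. Conformal matter can hide the defect behind a horizon. For a holographic conformal field theory (CFT), the resulting "quantum" black hole is known exactly, as the geometry induced on a brane in the AdS₄ C-metric [1–4].

Climent, Hennigar, Panella and Svesko [5] constructed the static charged solution and studied its nucleation from empty dS₃. Following the constrained instanton method [6, 7], they weighted each black hole by $e^{-\Delta S}$, where
$$\Delta S=S_{\rm dS}-S_+-S_c \tag{1.1}$$
compares the generalized entropy of empty dS₃ with those of the black hole and cosmological horizons. They integrated this weight over mass and charge, both numerically and with linear interpolations of the entropy. Cao and Svesko [8] have since obtained the charged and rotating dS₃ solutions and their thermodynamics (see also [9]). To our knowledge, the sharp lower bound on (1.1) has not been determined for either family.

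Our first result is that, for any mass, spin, charge and strength of backreaction,
$$\Delta S\;\geq\;\frac{2\pi R\,\mathcal Q}{G_4}\,. \tag{1.2}$$
Equality holds precisely for the static lukewarm black holes, whose two horizons have the same temperature. In terms of the charge $Q$ and gauge coupling length $\ell_\star$ of [5], the right side is $4\pi RQ/\ell_\star$. The bound follows from an exact formula for $\Delta S$, which also yields the asymptotics of the nucleation integrals. At fixed charge in the lukewarm range, linear interpolation underestimates the probability by a factor exponential in the central charge.

Our second result enlarges the static family of [5] by an acceleration parameter. The new black holes are pulled by a string of positive tension that lies in the brane. We find the exponent $B$ for this string to break by creating a charged pair, eq. (4.6), and prove
$$0<B<\frac{2\pi R\,\mathcal Q}{G_4}\,. \tag{1.3}$$

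Several ingredients come from earlier work. Anber and Sorbo [10] found the accelerating brane embeddings for the neutral C-metric, and observed numerically that they have an edge. We add charge, prove that the edge is unavoidable, and obtain the instantons. Lukewarm black holes in classical dS₄ have an action linear in charge [11], and the first law makes their total entropy stationary at fixed charge. Emparan, Gregory and Santos [12] evaluated the lukewarm instanton on a domain wall with zero bulk cosmological constant, which is the endpoint $\nu=1$ of the range considered here. String breaking by black holes in four-dimensional gravity was studied in [13, 14].

Section 2 presents the geometries, Section 3 computes their entropies and proves (1.2), and Section 4 treats nucleation. Section 5 lists what remains open. Appendix A establishes the parameter ranges, and Appendix B evaluates the Euclidean action.

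## 2 Rotating and accelerating quantum-dS₃ black holes

The bulk action is
$$I=\frac1{16\pi G_4}\int d^4x\sqrt{-g}\left[\hat R+\frac6{\ell_4^2}-\frac{\ell_\star^2}{4}F_{ab}F^{ab}\right].$$
Two copies of a bulk region are glued along a brane of tension $1/(2\pi G_4\ell)$. The Israel condition is then $K_{ij}=h_{ij}/\ell$, for the outward normal. The dS₃ radius $R$, backreaction parameter $\nu$ and central charge $c$ are given by
$$\frac1{R^2}=\frac1{\ell^2}-\frac1{\ell_4^2},\qquad \nu=\frac\ell R\in(0,1),\qquad c=\frac{\ell_4^2}{G_4}=\frac{\ell^2}{G_4(1-\nu^2)}. \tag{2.1}$$
We use the standard dictionary [2, 5]. A classical bulk solution gives a brane solution that includes all orders of planar backreaction, and the bulk horizon area divided by $4G_4$ is its generalized entropy. The charge is $\mathcal Q=(\ell_\star/8\pi)\int\star F=2G_4Q/\ell_\star$, with both sides of the brane included. We take $\mathcal Q\geq0$.

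### 2.1 Bulk and brane geometry

**Rotating black holes**

The charged and rotating C-metric is [8]
$$ds^2=\frac{\ell^2}{(\ell+xr)^2}\left[-\frac H\Sigma(dt+ax^2d\phi)^2+\frac\Sigma Hdr^2+\frac{r^2\Sigma}{G}dx^2+\frac{r^2G}{\Sigma}\Big(d\phi-\frac a{r^2}dt\Big)^2\right], \tag{2.2}$$
with $\Sigma=1+a^2x^2/r^2$ and
$$H=1-\frac{r^2}{R^2}-\frac{\mu\ell}r+\frac{a^2+q^2\ell^2}{r^2},\qquad G=1-x^2-\mu x^3-\Big(q^2+\frac{a^2}{R^2}\Big)x^4 .$$
Here $\mu>0$. The brane lies at $x=0$, and one keeps $0\le x\le x_1$, where $x_1$ is the positive root of $G$. The two largest positive roots $r_+\leq r_c$ of $H$ are the black hole and cosmological horizons.

The axis $x=x_1$ is regular when the orbits of $\partial_\phi-ax_1^2\partial_t$ have period $2\pi\Delta$, where
$$\Delta=\frac{2x_1}{D},\qquad D\equiv x_1|G'(x_1)|=4-2x_1^2-\mu x_1^3. \tag{2.3}$$
With $\gamma=qx_1^2$, the charge is
$$\mathcal Q=q\ell\Delta x_1=\frac{2\ell\gamma}{D}. \tag{2.4}$$
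For $a=0$ these are the black holes of [5], with mass $M=\ell(1-\Delta^2)/4G_4$.

**Accelerating black holes**

Now set $a=0$ and $y=-\ell/r$, and consider
$$ds^2=\frac{\ell^2}{(x-y)^2}\left[-f(y)\frac{dt^2}{\ell^2}+\frac{dy^2}{f(y)}+\frac{dx^2}{G(x)}+G(x)d\phi^2\right],\qquad F=\frac{2q}{\ell_\star}\,dy\wedge dt, \tag{2.5}$$
where
$$G=m^2-p(x),\qquad f=p(y)-n^2,\qquad p(x)=x^2+\mu x^3+q^2x^4,$$
$$m=\sqrt{1+A^2},\qquad n=\sqrt{\nu^2+A^2}.$$
The new parameter is $A\geq0$. Rescaling $x$ and $y$ by $m$, and $\phi$ by $1/m$, shows that (2.5) is a charged C-metric with the same $\ell_4$ for every $A$. We require distinct horizons $y_+<y_c<0$, which are the two largest negative roots of $f$. The axis at the positive root $x_1$ of $G$ is kept regular.

The bracket in (2.5) is a product metric. Take a geodesic of its $(x,\phi)$ factor, with arc length $\xi$ and unit conserved momentum:
$$G\dot\phi=1,\qquad \dot x^2=A^2-p(x). \tag{2.6}$$
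Its product with the $(t,y)$ plane is totally geodesic in the product metric. Keep the side containing the axis. The outward unit normal of the product metric has $N^x=-G\dot\phi=-1$, so restoring the conformal factor gives
$$K_{ij}=-\frac1\ell N^a\partial_a(x-y)\,h_{ij}=\frac{h_{ij}}{\ell}.$$
This is the Israel condition. The Maxwell field has no normal component and is continuous under doubling, so no surface current is needed.

It remains to close the curve around the axis. Define $v$, $\psi$ and $\chi$ by
$$v(x)=x\sqrt{1+\mu x+q^2x^2},\qquad v=A\cos\psi,\qquad \tan\chi=m\tan\psi, \tag{2.7}$$
where $\chi$ is continuous and vanishes at $\psi=0$. Since $p=v^2$, eq. (2.6) gives
$$v'\,d\phi=\frac{d\psi}{m^2-v^2}=\frac{d\chi}m . \tag{2.8}$$
The period of $\phi$ is $4\pi/|G'(x_1)|=2\pi/[m\,v'(x_1)]$. The arc $|\chi|\leq\pi-\eta$ therefore closes when
$$\int_0^{\pi-\eta}\frac{v'(x_1)}{v'(x)}\,d\chi=\pi . \tag{2.9}$$

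Appendix A proves that the integrand exceeds one and that $x>y_c$ along the curve. Hence (2.9) has a unique solution $\eta\in(0,\pi)$, and both horizons are compact. The curve closes before it completes one oscillation in $x$, so it has a corner for every $A>0$.

Write the endpoints of the arc as $\psi=\pm(\pi-\lambda)$. They meet at the minimum of $x$, so the corner is convex. Its exterior angle $\theta\in(0,\pi)$ obeys $\tan(\theta/2)=|\dot x|/(G\dot\phi)$. Together with (2.7), this gives
$$\tan\frac\theta2=A\sin\lambda,\qquad \cos\eta=\cos\frac\theta2\cos\lambda,\qquad \sin\eta=m\cos\frac\theta2\sin\lambda. \tag{2.10}$$
Angles are conformally invariant, so $\theta$ is constant along the edge. After doubling, the edge carries a conical deficit $2\theta$. It is a string of tension
$$\sigma=\frac{\theta}{4\pi G_4}>0, \tag{2.11}$$
which runs within the brane from the black hole through the cosmological horizon.

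### 2.2 Quantum black hole interpretation

The metric induced by (2.5) and (2.6) is
$$ds^2=\frac{\ell^2}{(\ell+r\,x(\xi))^2}\left[-Hdt^2+\frac{dr^2}H+r^2d\xi^2\right],\qquad H=1-\frac{n^2r^2}{\ell^2}-\frac{\mu\ell}r+\frac{q^2\ell^2}{r^2}. \tag{2.12}$$
For $A=0$ we have $x\equiv0$ and recover [5]. For $\mu=q=0$ we have $x=A\cos\xi$, and (2.12) is dS₃ in the frame of an observer with acceleration $A/\ell$, as in the three-dimensional C-metric [15].

Away from the string, the Einstein tensor of (2.12) is
$$G^i{}_j+\frac{\delta^i_j}{R^2}=\frac{(x-y)^3}{\ell^2}\,{\rm diag}\Big(\tfrac\mu2+q^2(x+y),\ \tfrac\mu2+q^2(x+y),\ -\mu-q^2(x+3y)\Big).$$
The right side combines the CFT, the gauge field and the induced higher-derivative terms. For $A>0$ it depends on the angle around the black hole.

### 2.3 Lukewarm black holes

When $\mu=2q$ we have $v=x+qx^2$. The horizons are the roots of $v(y)=-n$, so
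$$v(x)+n=q(x-y_+)(x-y_c),\qquad 4qn<1 . \tag{2.13}$$
Both have surface gravity $n\sqrt{1-4qn}/\ell$. A single Euclidean period therefore makes both horizons smooth.

For $A=0$, the equation $G(x_1)=0$ reads $x_1+\gamma=1$. It follows that $\Delta=(1+4q)^{-1/2}$ and $\mathcal Q=\ell(1-\Delta)/2$. This branch meets the Nariai family at $4q\nu=1$, where the charge is
$$\mathcal Q_*=\frac\ell2\left(1-\sqrt{\frac\nu{1+\nu}}\right). \tag{2.14}$$

## 3 Horizon thermodynamics

**Entropy deficit of rotating black holes**

For the metric (2.2), set $u=x_1r/\ell$ and $\tilde a=ax_1^2/\ell$. Each horizon has entropy
$$S_i=\frac{\pi\Delta}{G_4}\int_0^{x_1}\frac{\ell^2(r_i^2+a^2x_1^2)}{(\ell+xr_i)^2}dx=\frac{2\pi\ell^2}{G_4D}\,\frac{u_i^2+\tilde a^2}{1+u_i}. \tag{3.1}$$
Empty dS₃ has $D=2$ and $u_c=1/\nu$, so $S_{\rm dS}=\pi\ell^2/[G_4\nu(1+\nu)]$.

Only a symmetric function of the two horizon radii is needed, so we factor the quartic instead of solving it:
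$$\begin{aligned}\mathcal P(u)\equiv-\frac{x_1^4r^2H}{\ell^2}&=\nu^2u^4-x_1^2u^2+\mu x_1^3u-\gamma^2-\tilde a^2\\&=(\nu u^2-zu+P_1)(\nu u^2+zu-P_2).\end{aligned}$$
The first factor has roots $u_+$ and $u_c$, so $z>0$ and $P_1>0$. Comparing coefficients gives
$$x_1^2=z^2-\nu(P_1-P_2),\qquad \mu x_1^3=z(P_1+P_2),\qquad \gamma^2+\tilde a^2=P_1P_2 . \tag{3.2}$$
In particular $P_2\geq0$.

The axis condition $G(x_1)=0$ is equivalent to $\mathcal P(-1)=-(1-\nu^2)(1+\tilde a^2)$. In factored form it reads
$$t_1t_2=1+\tilde a^2,\qquad t_1\equiv\frac{z+P_1+\nu}{1+\nu},\qquad t_2\equiv\frac{z+P_2-\nu}{1-\nu}. \tag{3.3}$$
Since $t_1>0$, also $t_2>0$. Define
$$\epsilon=\frac{t_1+t_2}2-1,\qquad w=\frac{t_1-t_2}2,\qquad s=1-z+\nu w .$$
The inequality of arithmetic and geometric means gives
$$\epsilon\geq\sqrt{1+\tilde a^2}-1\geq0. \tag{3.4}$$

From (3.3) we have $P_1+P_2=2(s+\epsilon)$, $P_1-P_2=2(w+\nu\epsilon)$ and $\tilde a^2=\epsilon^2+2\epsilon-w^2$. Substituting in (3.2) and (2.3),
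$$\begin{aligned}x_1^2&=z^2-2\nu(w+\nu\epsilon),\\ \gamma^2&=s^2-2z\epsilon-\nu^2\epsilon^2,\\ D&=4+4\nu(w+\nu\epsilon)-2z(1+\epsilon+\nu w).\end{aligned} \tag{3.5}$$

To sum (3.1), write
$$\frac{u^2+\tilde a^2}{1+u}=u-1+\frac{t_1t_2}{1+u},$$
and use $u_++u_c=z/\nu$ and $(1+u_+)(1+u_c)=(1+\nu)t_1/\nu$. This gives
$$S_++S_c=\frac{2\pi\ell^2}{G_4D}\left[\frac z\nu-2+\frac{(z+2\nu)t_2}{1+\nu}\right],$$
and hence
$$\Delta S=\frac{2\pi\ell R}{G_4D(1+\nu)}\left[\frac D2-(1+\nu)(z-2\nu)-\nu(z+2\nu)t_2\right].$$
With (3.5) and $t_2=1+\epsilon-w$, the last bracket reduces to $(1+\nu)(2s-z\epsilon)$. The exact deficit of the whole family is therefore
$$\boxed{\ \Delta S=\frac{4\pi\ell R}{G_4D}\Big(s-\frac{z\epsilon}2\Big).\ } \tag{3.6}$$
Squaring, and using (2.4) and (3.5), we obtain
$$(\Delta S)^2=\Big(\frac{2\pi R\mathcal Q}{G_4}\Big)^2+\Big(\frac{4\pi\ell R}{G_4D}\Big)^2\,\epsilon\left[z(2-s)+\Big(\nu^2+\frac{z^2}4\Big)\epsilon\right]. \tag{3.7}$$

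**The sharp bound**

To deduce (1.2) from (3.7), we need the signs of $\Delta S$ and of the square bracket. These follow in four steps.

1. We have $z<1$. Otherwise $t_1\geq1+P_1/(1+\nu)$ and $t_2\geq1+P_2/(1-\nu)$. Then $\tilde a^2=t_1t_2-1>P_1P_2$, which contradicts (3.2).

2. We have $s>0$. Step 1 gives
$$s+\nu\epsilon=1-z+\nu(t_1-1)=\frac{1-z+\nu P_1}{1+\nu}>0 .$$
Since $(s+\nu\epsilon)(s-\nu\epsilon)=\gamma^2+2z\epsilon\geq0$, also $s-\nu\epsilon\geq0$. Adding the two inequalities proves the claim.

3. We have $s<1$. Positivity of $x_1^2$ in (3.5) gives $\nu w<z^2/2$, so $s<1-z+z^2/2<1$.

4. We have $\Delta S>0$. The condition $\gamma^2\geq0$ gives $z\epsilon/2\leq s^2/4<s$.

The square bracket in (3.7) is thus strictly positive. This proves (1.2), with equality if and only if $\epsilon=0$.

If $\epsilon=0$, then $a=0$ and $t_1=t_2=1$. Hence $P_1=P_2=1-z$, and (3.2) gives $x_1=z$, $\gamma=1-z$ and $\mu=2q$. Conversely, for $a=0$ and $\mu=2q$ we have $\mathcal P=\nu^2u^4-(x_1u-\gamma)^2$. Then $z=x_1$ and $P_1=P_2=\gamma=1-z$, so $\epsilon=0$. The bound is therefore attained exactly by the static lukewarm solutions, of which there is one for each $0<\mathcal Q\leq\mathcal Q_*$.

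The proof covers the extremal, Nariai and ultracold solutions. It also covers magnetic charge. The metric depends only on $q^2=q_e^2+q_m^2$, so in that case $\mathcal Q$ stands for $\sqrt{\mathcal Q_e^2+\mathcal Q_m^2}$.

**Entropy and charge of accelerating lukewarm black holes**

For $\mu=2q$ we have $v'=1+2qx=\sqrt{1+4qv}$, and (2.9) is an elliptic integral. The charge and total entropy, however, involve only the elementary combination $v'd\phi$ of (2.8). The charge is
$$\mathcal Q=\frac{q\ell}{2\pi}\oint(x_1-x)\,d\phi=\frac\ell{4\pi}\oint\big[v'(x_1)-v'(x)\big]d\phi=\frac{\ell\,\eta}{2\pi m}. \tag{3.8}$$

For the entropy, (2.13) gives $\sum_i(x-y_i)^{-1}=v'/(v+n)$, where $i$ runs over the two horizons. Using $v(x_1)=m$,
$$\begin{aligned}S_++S_c&=\frac{\ell^2}{2G_4}\oint d\phi\int_{x(\phi)}^{x_1}\sum_i\frac{dx}{(x-y_i)^2}\\&=\frac{\ell^2}{G_4}\left[\int_0^{\pi-\lambda}\frac{d\psi}{(v+n)(m^2-v^2)}-\frac\pi{m(m+n)}\right].\end{aligned}$$
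Because $m^2-n^2=1-\nu^2$, we may decompose
$$\frac{1-\nu^2}{(v+n)(m^2-v^2)}=\frac1{v+n}+\frac v{m^2-v^2}-\frac n{m^2-v^2}.$$
With $v=A\cos\psi$, the three terms integrate to $(\pi-\omega)/\nu$, $\theta/2$ and $-n(\pi-\eta)/m$. Here $\omega\in(0,\pi)$ is defined by
$$\tan\frac\omega2=\frac{n+A}\nu\tan\frac\lambda2 . \tag{3.9}$$
Thus
$$S_++S_c=c\left[\frac{\pi-\omega}\nu+\frac\theta2-\pi+\frac{n\eta}m\right]. \tag{3.10}$$

**Entropy of dS₃ with an unbroken string**

Each side of Euclidean empty dS₃ is a ball in hyperbolic four-space. Its radius $r_b$ satisfies $\cosh(r_b/\ell_4)=1/\nu$. With a closed string of tension (2.11), each side is instead the intersection of two such balls, meeting at exterior angle $\theta$. The horizon is the two-dimensional lens cut out by a plane through both centres.

Let each boundary arc of the lens subtend an angle $\pi-\omega_0$ at its centre. Consider the right triangle formed by one centre, the midpoint between the centres, and a corner. Its acute angles are $(\pi-\omega_0)/2$ and $\theta/2$, and the product of their cotangents is $\cosh(r_b/\ell_4)$. Hence
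$$\tan\frac{\omega_0}2=\frac1\nu\tan\frac\theta2 . \tag{3.11}$$

The boundary of the lens has length $2R(\pi-\omega_0)$ and geodesic curvature $1/\ell$. By the Gauss–Bonnet theorem, its area is $\ell_4^2[2(\pi-\omega_0)/\nu+2\theta-2\pi]$. Including both sides of the brane, the entropy is
$$S_{\rm string}=c\left[\frac{\pi-\omega_0}\nu+\theta-\pi\right], \tag{3.12}$$
which equals $S_{\rm dS}$ at $\theta=0$.

## 4 Nucleation of charged quantum-dS₃ black holes

For all the static geometries above, the fixed-charge Euclidean action is minus the total horizon entropy (Appendix B). For rotating black holes we adopt the same entropic weight, as is standard in de Sitter pair creation [16]. The inequality (1.2) does not depend on this prescription.

### 4.1 Nucleation in empty dS₃

At fixed charge, (1.2) implies
$$\int dP\;e^{-\Delta S}\leq e^{-2\pi R\mathcal Q/G_4} \tag{4.1}$$
for every probability measure $dP$ on mass and spin, and for all $c$ and $\nu$.

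To obtain prefactors, we use the measure of [5] on the static electric solutions. They are labelled by $\alpha,\rho\in[0,1]$, with $M=\alpha M_N+(1-\alpha)M_E$ and $\mathcal Q=\rho\,\mathcal Q_u$. The subscripts denote the Nariai, extremal and ultracold values. The probabilities are
$$\Gamma_\rho=\int_0^1d\alpha\,e^{-\Delta S},\qquad \Gamma=\int_0^1d\rho\,\Gamma_\rho .$$
At fixed $\nu$, $\alpha$ and $\rho$, the deficit is proportional to $c$. Section 3 has located its global minima, so Laplace's method applies as $c\to\infty$.

**Evaluation at fixed charge**

Let $0<\mathcal Q<\mathcal Q_*$. The unique minimum is the lukewarm solution, which has $w=0$ and
$$\Delta=\frac z{2-z}=1-\frac{2\mathcal Q}\ell .$$
Static solutions have $\epsilon=w^2/2+O(w^4)$. To first order in $w$, eq. (3.5) gives
$$\gamma=1-z+\nu w,\qquad D=2(2-z)(1+\nu w),\qquad x_1^2=z^2-2\nu w.$$
Holding $\gamma/D$ fixed requires $\delta z=\nu z(2-z)w$, and then $\delta\ln\Delta=\nu(1-z^{-2})w$. The mass formula and (3.7) now give
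$$\delta M=\frac{\ell\nu}{8G_4}(1-\Delta)(1+3\Delta)\,w+O(w^2),$$
$$\Delta S=\frac{2\pi R\mathcal Q}{G_4}+\frac{\pi\ell R}{2G_4}\frac{\Delta(1+3\Delta)}{1-\Delta}\,w^2+O(w^3),$$
with $\Delta$ at its lukewarm value. The Gaussian integral yields
$$\Gamma_\rho=\frac{e^{-2\pi R\mathcal Q/G_4}}{M_N-M_E}\sqrt{\frac{\nu^3(1-\Delta)^3(1+3\Delta)}{32\,G_4\,\Delta}}\;\big[1+O(c^{-1})\big]. \tag{4.2}$$

The linear fit of [5] interpolates between the extremal and Nariai deficits. Both strictly exceed $2\pi R\mathcal Q/G_4$, by amounts proportional to $c$. In this range of charge, the fit therefore misses the dominant saddle and is exponentially too small.

**Evaluation of the total probability**

The deficit vanishes only for empty dS₃, so $\Gamma$ is dominated by small $\mu$, with $q=O(\mu)$. To first order,
$$x_1=1-\frac\mu2,\qquad \Delta=1-\mu,\qquad r_c=R-\frac{\mu\ell}2,\qquad M=\frac{\mu\ell}{2G_4},\qquad \mathcal Q=q\ell .$$
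Since $S_+=O(\mu^2)$, eq. (3.1) gives $\Delta S=2\pi RM\,[1+O(\mu)]$. The extremal boundary is $\mu=2q$ at this order. Therefore
$$\Delta S=2\pi R\Big(\alpha M_N^0+\rho\,\frac{\mathcal Q_u}{G_4}\Big)\big[1+O(\alpha+\rho)\big], \tag{4.3}$$
where $M_N^0$ is the neutral Nariai mass. Integrating,
$$\Gamma=\frac{G_4}{4\pi^2R^2M_N^0\,\mathcal Q_u}\big[1+O(c^{-1})\big]. \tag{4.4}$$
At fixed $\nu$, the total probability falls as $c^{-2}$.

### 4.2 Nucleation on a string

The accelerating lukewarm solutions have smooth Euclidean horizons, so no constraint on the mass is required. They describe a closed string that breaks, leaving oppositely charged black holes at its ends. The rate is proportional to $e^{-B}$, with
$$B=S_{\rm string}-S_+-S_c . \tag{4.5}$$
Combining (3.8), (3.10) and (3.12),
$$\boxed{\ B=c\left[\frac{\omega-\omega_0}\nu+\frac\theta2-\frac{n\eta}m\right],\qquad \mathcal Q=\frac{\ell\eta}{2\pi m}.\ } \tag{4.6}$$
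At given string tension, (2.10), (3.9) and (3.11) make every quantity here an elementary function of $\lambda$. For $A=0$ we have $\theta=\omega_0=0$ and $\omega=\eta=\lambda$. Then $B=2\pi R\mathcal Q/G_4$, in agreement with the independent calculation (3.7).

To prove (1.3), vary $\lambda$ at fixed $\theta$. From (2.10),
$$dA=-A\cot\lambda\,d\lambda,\qquad d\eta=\frac{d\lambda}m .$$
Equation (3.9) implies $\sin\omega=\nu\sin\lambda/(n-A\cos\lambda)$, and so
$$d\omega=\sin\omega\left(\frac{dA}n+\frac{d\lambda}{\sin\lambda}\right)=\frac{\nu\,d\lambda}n .$$
Using $n\,dn=m\,dm$, the differential of the bracket in (4.6) is $(m^2/n-n)\,d(\eta/m)$. Hence $dB=2\pi\ell\,d\mathcal Q/(G_4n)$.

As $\lambda\to0$ we have $A\to\infty$, $\omega\to\omega_0$ and $\eta\to\theta/2$, so both $B$ and $\mathcal Q$ vanish. Appendix A shows that $\mathcal Q$ increases strictly between this limit and any instanton. Consequently
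$$B=\frac{2\pi R}{G_4}\int_0^{\mathcal Q}\frac{d\mathcal Q'}{\sqrt{1+A(\mathcal Q')^2/\nu^2}}\,, \tag{4.7}$$
which proves (1.3). The process remains exponentially suppressed. Its exponent is nevertheless smaller than that of every black hole (2.2) with the same charge.

As a check, let $\theta,\lambda\to0$ at fixed $A$, and put $M=\mathcal Q/G_4$. Then (4.6) becomes
$$B\to2\pi R\left(\sqrt{M^2+\sigma^2R^2}-\sigma R\right).$$
This is the maximum over $b$ of $2\pi MR\sin b-2\pi\sigma R^2(1-\cos b)$. That expression is the action of a test particle whose worldline bounds a hole of angular radius $b$ in a spherical test worldsheet. Equation (4.6) is its completion to all orders in the mass, string tension and backreaction.

## 5 Outlook

We have found the exact entropy deficit of every charged and rotating quantum dS₃ black hole (2.2), and shown that it is bounded below by a linear function of the charge. We have also constructed accelerating charged solutions and evaluated their instanton action in closed form. Three questions remain open.

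**Beyond the C-metric.** We proved (1.2) within the family (2.2). Its simple form suggests that it may hold for any stationary black hole on a smooth de Sitter brane, but we have no general argument.

**Rotation together with acceleration.** The embedding (2.6) uses the conformal product structure of the static metric, which rotation destroys. The two extensions are therefore treated separately here.

**The measure.** The prefactors in (4.2) and (4.4) inherit the flat measure of [5] and omit one-loop determinants. Such corrections matter most for (4.4), which is dominated by very small black holes. The classical exponents (3.6) and (4.6) do not depend on the measure.

## A Range of parameters

**Closure of the brane**

The function $p(y)-n^2$ has negative roots $y_+<y_c$. For $q\neq0$ it has a third root $y_-\leq y_+$, counted with multiplicity. By Rolle's theorem, all nonzero critical points of $p$ lie below $y_c$. Call the largest one $x_*$.

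On $(x_*,0)$ the function $p$ is positive and decreasing, so $v$ is smooth with $v'>0$ on $(x_*,\infty)$. Along the geodesic $|v|\leq A$, whereas $v(y_c)=-n$ and $v(x_1)=m$. The curve therefore stays in $y_c<x<x_1$.

The function $p''$ is convex, with $p''(x_*)\leq0$ and $p''(0)=2$. Thus $p''\leq2$ on $[x_*,0]$, and on that interval
$$(p'^2-4p)'=2p'(p''-2)\geq0 .$$
Since $p'^2-4p=4v^2(v'^2-1)$ vanishes at zero, we find $v'\leq1$ on $(x_*,0]$.

For $x>0$, we use
$$(4v^3v'')'=(2pp''-p'^2)'=2pp'''>0 .$$
So $v'$ increases strictly from $v'(0)=1$. Together these statements give $v'(x)<v'(x_1)$ along the whole curve, as claimed below (2.9).

**Existence of the instantons**

Fix $\theta,\lambda\in(0,\pi)$. These determine $A$ and $\eta$ through (2.10). For $\mu=2q$, the integrand of (2.9) is $\sqrt{(1+4qm)/(1+4qv)}$, which increases strictly with $q$ from the value one. There is thus at most one solution $q$. It exists in the required range $0<q<1/(4n)$ if and only if
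$$\int_0^{\pi-\eta}\sqrt{\frac{n+m}{n+v}}\,d\chi>\pi. \tag{A.1}$$

As $\lambda\to0$, the upper limit tends to $\pi-\theta/2>\pi/2$. On compact subintervals of $(\pi/2,\pi-\theta/2)$, eq. (2.7) gives $n+v=O(1/A)$, so the integral diverges. Instantons therefore exist for every tension $0<\sigma<1/(4G_4)$ and all sufficiently small charges. Condition (A.1) gives their full range.

**Monotonicity of the charge**

At fixed $\theta$, the differentials in Section 4.2 give
$$m^2\frac{d}{d\lambda}\Big(\frac\eta m\Big)=1+A^2\eta\cot\eta . \tag{A.2}$$
This is positive for $\lambda\leq\pi/2$. For $\lambda>\pi/2$ it decreases with $\lambda$, because $A$ and $-\eta\cot\eta$ are both positive and increasing. It is therefore enough to prove positivity at the instanton itself.

There, put $\chi_0=\pi-\eta<\pi/2$. The arc has $v\geq0$, and $4q<1/n<1/A$. Equation (2.9) then gives $\pi<\chi_0\sqrt{1+m/A}$. With $X=\pi^2/\chi_0^2>4$, it follows that
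$$\frac1{A^2}=\frac{m^2}{A^2}-1>X(X-2)>2X .$$
Hence $A^2\eta|\cot\eta|<\pi A^2/\chi_0<\chi_0/(2\pi)<1$, and (A.2) is positive.

## B Euclidean action

We adapt the familiar area law for instanton actions [7, 11, 12] to a brane with an edge. Write one side of a static solution as $V^2dt_E^2+g_\Sigma$, where $t_E$ has period $\beta$. Let $E$ be $\ell_\star/2$ times the magnitude of the electric field. The action has four contributions per side.

- The bulk gravitational term has density $3/(8\pi G_4\ell_4^2)$, since $\hat R=-12/\ell_4^2$.
- At fixed charge, the Maxwell term has density $E^2/(8\pi G_4)$ [17].
- The Gibbons–Hawking term and half the brane tension have combined density $(-3+2)/(8\pi G_4\ell)$.
- The corner term [18] has density $-\theta/(8\pi G_4)$. It cancels half the string tension, by (2.11).

Adding both sides,
$$I_E=\frac{\beta}{4\pi G_4}\left[\int_\Sigma\Big(\frac3{\ell_4^2}+E^2\Big)V-\frac1\ell\int_{\Sigma\cap{\rm brane}}V\right].$$

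The static Einstein equation is $\nabla^2V=(3/\ell_4^2+E^2)V$, so the first integral is a boundary term. The outward derivative of $V$ is $V/\ell$ on the brane, and $-\kappa_i$ on a horizon of surface gravity $\kappa_i$. The brane contributions cancel, leaving
$$I_E=-\sum_i\frac{\beta\kappa_i}{2\pi}S_i .$$

For smooth horizons $\beta\kappa_i=2\pi$. Otherwise, each conical singularity adds $-(1-\beta\kappa_i/2\pi)S_i$, as in [7]. In both cases $I_E=-\sum_iS_i$.
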